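\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,cite}
\newcommand\Op{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{Locality and Sum Rules for the Operator Product Expansion\\ in Non-Relativistic Conformal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study what locality adds to conformal symmetry in nonrelativistic theories with zero-range interactions, such as fermions at unitarity. The 3-point function of an elementary field with two charged primaries is known up to a numerical coefficient, provided the elementary field comes first or last in time. We show that the same coefficient fixes the middle ordering up to an exponentially small remainder. We also show that the coefficients are not free: they obey an exact crossing equation containing only these numbers and the scaling dimensions. Part of this equation is a family of positive sum rules, which extends to products of two composite primaries of any spin and dimension. The sum rules bound every coefficient and every gap in the spectrum from above. They also fix the weighted sum of the squared coefficients below dimension $\Delta$, with relative error $O(1/\Delta)$.
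\end{abstract}

\section{Introduction}

Fermions at unitarity are the best studied example of a nonrelativistic conformal field theory. The symmetry of such a theory is the Schr\"odinger group \cite{Hagen,Niederer}, and its scaling dimensions are energies of particles in a harmonic trap \cite{Tan,WernerCastin,NishidaSon}. This symmetry is weaker than its relativistic counterpart, since it leaves an arbitrary function in the 3-point correlator \cite{Henkel}.

Golkar and Son \cite{GS} showed that this function is fixed, up to a numerical coefficient, when one of three charged operators is an elementary field $\psi$ of dimension $d/2$ and stands first or last in time. They left open the general case of $\psi$ in the middle, and their argument does not restrict the coefficient. Later work addressed the convergence of the operator product expansion (OPE) and proposed a bootstrap program \cite{GKP}, computed 3-point functions in the three-body sector \cite{CMS}, and analyzed the neutral operators \cite{Pal,BFKY1,BFKY2}. Closest to our aim are \cite{SS,Shimada}, which construct the blocks of four elementary fields in $d=1$. In \cite{Shimada} the identity operator gives a sum rule for the weights of the blocks, while the decomposition of the crossed channel is left open. We know of no closed crossing equation for these theories, and of no general bound on their OPE coefficients.

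In this paper we obtain both, for theories whose interactions have zero range. The basic objects are the coefficients of the primaries in the equal-time OPE,
\begin{equation}\label{eq:ope}
 \Op_2(0)\,\Op_1(r)=\sum_{n,Y} c_{n,Y}\,|r|^{\Delta_n-\Delta_1-\Delta_2}\,Y(\hat r)\,\Op_n(0)+\text{descendants},
\end{equation}
where $Y$ runs over spherical harmonics. Each $c_{n,Y}$ is a number. For $\Op_1=\psi$ it is, up to a known factor, the number left undetermined in \cite{GS}.

We first show that this number fixes the overlap of the three conformal families exactly in an explicit cone of configuration space. This determines the 3-point function with $\psi$ in the middle beyond all orders in its short-time expansion, eq.~\eqref{eq:middle}. It also turns the canonical commutation relation into a crossing equation for the $c$'s, eq.~\eqref{eq:crossing}, in which no neutral operator other than the identity appears. In a smaller cone the crossed channel drops out and we are left with the sum rules \eqref{eq:sumrule}, which need no operator of dimension $d/2$. The resulting bounds, eqs.~\eqref{eq:b1}--\eqref{eq:weyl}, hold for every particle number and spin.

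Three ideas are borrowed. The description of conformal families by wave functions is from \cite{Tan,WernerCastin,CMS}. The use of completeness to bound channel amplitudes, and the exchange kernel between clusters, come from nuclear reaction theory \cite{TW,Wheeler}. The passage from a Parseval identity on an interval to two-sided bounds is Krein's \cite{Krein}.

\section{Conformal theories with zero-range interactions}

We begin by stating our assumptions and fixing normalizations. Time is Euclidean throughout.

\subsection{Conformal families}

The Hilbert space is the Fock space of finitely many species of bosons and fermions in $d$ dimensions. Masses are measured in units of the lightest one, and $N$ is the total mass. The generators $N,P_i,K_i,M_{ij},D,C$ are the usual one-body operators, for instance $C=\frac12\sum_jm_jx_j^2$. We assume that together with $H\ge0$ they generate a unitary representation of the Schr\"odinger group, and that $H+C$ has discrete spectrum at each $N$. Each sector is then a direct sum of conformal families. We choose an orthonormal basis of primaries of definite statistics, counting spin components separately.

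Define the center of mass and the hyperradius of a configuration by
\begin{equation}
 X=\frac1N\sum_jm_jx_j,\qquad R^2=\sum_jm_j(x_j-X)^2 .
\end{equation}
Let $\Op$ be a primary of dimension $\Delta$ that annihilates mass $N$, and put $\nu=\Delta-\frac d2-1$. Its family consists of the wave functions $f(X,R)\,\Phi_\Op$, where $\Phi_\Op$ is a fixed, translation invariant, homogeneous function of the positions \cite{Tan,WernerCastin}. We label these states by $f$. Their norm and Hamiltonian are
\begin{align}
 \|f\|^2&=\int d^dX\,d\omega_\nu(R)\,|f|^2, & d\omega_\nu&=\frac{R^{2\nu+1}dR}{Z_\nu},\qquad Z_\nu=2^\nu\Gamma(\nu+1),\\
 H&=-\frac{\nabla_X^2}{2N}-\frac12B_\nu, & B_\nu&=\partial_R^2+\frac{2\nu+1}R\,\partial_R .
\end{align}
Smooth, compactly supported functions of $X$ and $R^2$ lie in the domain of $H$. As in \cite{CMS}, the local operator reads off the wave function at $R=0$, so that $\la0|\Op(X)|f\ra=f(X,0)$. The state $e^{-tH}\Op^\dagger(0)|0\ra$ is the heat kernel
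\begin{equation}\label{eq:kernel}
 k_t(X,R)=\Big(\frac N{2\pi}\Big)^{d/2}t^{-\Delta}\exp\Big(-\frac{NX^2+R^2}{2t}\Big),
\end{equation}
and $k_t(X,0)$ is the 2-point function.

The one-particle families belong to the elementary fields. They have $\Delta=d/2$ and $R=0$, and are included by taking $\omega_{-1}$ to be a unit mass at $R=0$ and dropping $B_\nu$. We call all other primaries \emph{composite}. They have $\nu>-1$ and $N\geq2$.

\subsection{Locality}

Our one assumption beyond symmetry is that separated particles do not interact. Let $\Psi_1$ and $\Psi_2$ be states in the domain of $H$ whose particles are confined to two disjoint closed balls. Let $\Psi_1\Psi_2$ be the state obtained by multiplying their creation operators. We require that it lie in the domain of $H$, and that
\begin{equation}\label{eq:local}
 H(\Psi_1\Psi_2)=(H\Psi_1)\Psi_2+\Psi_1(H\Psi_2).
\end{equation}
This holds whenever the interaction is a boundary condition at coincident points. It therefore covers fermions at unitarity, at any mass ratio for which the theory is conformal.

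To use \eqref{eq:local} we need to know where the particles are. If particle $j$ is at distance $y$ from $X$, the others must recoil, and $R^2\ge y^2/(m_j^{-1}-N^{-1})$. Hence, whatever $\Phi_\Op$ may be,
\begin{equation}\label{eq:cloud}
 |x_j-X|\le b_\Op R\quad\text{for all }j,\qquad b_\Op=\sqrt{1-1/N}.
\end{equation}
For an elementary field we set $b_\Op=0$.

\section{The operator product expansion}

Take two primaries $\Op_1$ and $\Op_2$, at least one of them composite. A state in the tensor product of their families is a function $u(X_1,R_1,X_2,R_2)$. Multiplying creation operators maps it to a state $Ju$ in Fock space. The map $J$ is a finite sum of permutations, so it is bounded.

We only consider functions that depend on $R_1,R_2$ through $R^2=R_1^2+R_2^2$. This is no restriction when $\Op_1$ is elementary. On such functions $\omega_{\nu_1}\times\omega_{\nu_2}$ reduces to $\omega_\nu$, and $B_{\nu_1}+B_{\nu_2}$ reduces to $B_\nu$, where from now on
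\begin{equation}
 \nu=\nu_1+\nu_2+1=\Delta_1+\Delta_2-d-1>-1 .
\end{equation}
Let $N'=N_1+N_2$, $\mu=N_1N_2/N'$ and $r=X_1-X_2$. The combined system has center of mass $X'$ and hyperradius $R'=\sqrt{R^2+\mu r^2}$. The sum of the two Hamiltonians is
\begin{equation}
 H_0=-\frac{\nabla_{X'}^2}{2N'}-\frac12\cL,\qquad \cL=\frac1\mu\nabla_r^2+B_\nu .
\end{equation}

Now let $\Op'$ be a composite primary of mass $N'$ and dimension $\Delta'$, and put
\begin{equation}
 s=\Delta'-\tfrac d2-1,\qquad \lambda=\Delta'-\Delta_1-\Delta_2=s-\nu-\tfrac d2 .
\end{equation}
Multiplication by a function of $X'$ and $R'$ commutes with $J$. On a state $f'$ of the family of $\Op'$, the adjoint of $J$ therefore acts as
\begin{equation}\label{eq:vertex}
 J^\dagger f'=f'(X',R')\,V(r,R).
\end{equation}
The \emph{vertex} $V$ is independent of $X'$ by translation invariance, and homogeneous of degree $\lambda$ by scale invariance. It is square integrable on $R'=1$ because $J$ is bounded. Setting $R=0$ in \eqref{eq:vertex} gives $\la0|\Op_2(X_2)\Op_1(X_1)|f'\ra$, so $V(r,0)$ is the coefficient of $\Op'$ in \eqref{eq:ope}. We will see shortly that this value exists. By rotation invariance, $V$ contains finitely many harmonics $Y(\hat r)$.

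\subsection*{The vertex at large separation}

Define an angle $\alpha$ and a critical value $\alpha_0$ by
\begin{equation}
 R=R'\sin\alpha,\qquad \sqrt\mu\,|r|=R'\cos\alpha,\qquad \tan\alpha_0=\frac1{b\sqrt\mu},\qquad b^2=b_1^2+b_2^2 .
\end{equation}
In the cone $\alpha<\alpha_0$ we have $|r|>bR\ge b_1R_1+b_2R_2$. By \eqref{eq:cloud}, the two groups of particles then lie in disjoint balls.

Let $u$ be a smooth function of $X',r,R^2$ with compact support in this cone. We claim that $HJu=JH_0u$. By a partition of unity we may take $u$ to be supported in a small box in $(X_1,R_1^2,X_2,R_2^2)$, so that the two groups stay in two fixed disjoint balls. Such a $u$ is a limit, together with its derivatives, of sums of products $f_1f_2$ supported in a slightly larger box. For these the claim is \eqref{eq:local}. It passes to the limit because $J$ is bounded and $H$ is closed.

Next choose $f'=1$ near the support of $u$. Then $Hf'=0$ there, so $\la f',JH_0u\ra=\la Hf',Ju\ra=0$. The term $\nabla_{X'}^2u$ integrates to zero, and we obtain
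\begin{equation}\label{eq:weak}
 \int d^dr\,d\omega_\nu(R)\;\overline V\,\cL u=0
\end{equation}
for every smooth $u(r,R^2)$ with compact support in the cone.

To solve this, fix a normalized harmonic $Y$ of degree $\ell$ and take
\begin{equation}\label{eq:test}
 u=F(R')\,v(\alpha)\,Y(\hat r).
\end{equation}
Here $F$ is smooth with compact support in $R'>0$. The function $v$ is smooth in $\alpha^2$ with compact support in $[0,\alpha_0)$; we call such $v$ \emph{admissible}. The measure is
\begin{equation}\label{eq:measure}
 d^dr\,d\omega_\nu=\frac{\mu^{-d/2}}{Z_\nu}\,R'^{\,d+2\nu+1}dR'\;w\,d\alpha\,d\hat r,\qquad w=\sin^{2\nu+1}\!\alpha\,\cos^{d-1}\!\alpha ,
\end{equation}
and we write $\la v_1,v_2\ra=\int\overline{v_1}v_2\,w\,d\alpha$. Let $V_Y(\alpha)$ be the $Y$ component of $V$ at $R'=1$. Integrating \eqref{eq:weak} by parts in $R'$ gives
\begin{equation}\label{eq:L}
 \la V_Y,(L-s^2)v\ra=0,\qquad L=-\frac1w\,\partial_\alpha w\,\partial_\alpha+\frac{\ell(\ell+d-2)}{\cos^2\alpha}+\Big(\nu+\frac d2\Big)^2 .
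\end{equation}
Thus $V_Y$ solves $LV_Y=s^2V_Y$ on $(0,\alpha_0)$. One solution is the Jacobi function
\begin{equation}\label{eq:chi}
 \chi_s(\alpha)=\cos^\ell\!\alpha\;{}_2F_1\Big(\frac{s_0-s}2,\frac{s_0+s}2;\nu+1;\sin^2\alpha\Big),\qquad s_0=\nu+\frac d2+\ell .
\end{equation}
The other behaves as $\alpha^{-2\nu}$, or as $\log\alpha$ if $\nu=0$, so its flux $w\,\partial_\alpha V_Y$ has a nonzero limit at $\alpha=0$. For $v(0)\neq0$ this flux would survive as a boundary term in \eqref{eq:L}. The second solution is therefore absent.

We conclude that \emph{in the cone $\alpha<\alpha_0$ the vertex is determined by the dimensions and the equal-time coefficients}:
\begin{equation}\label{eq:V}
 V=\sum_Yc_Y\Big(\frac{R'}{\sqrt\mu}\Big)^{\lambda}\chi_s(\alpha)\,Y(\hat r).
\end{equation}
If both operators are elementary, then $R=0$ and $V=\sum_Yc_Y|r|^\lambda Y$ by scaling alone.

\section{Restrictions on correlators}

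\subsection*{3-point functions}

Let $\Op_1=\psi$ have mass $N_1=m$, and let $\Op_2$ be composite. With $\Op'^\dagger$ at the origin and $\tau_1,\tau_2>0$, conformal symmetry gives
\begin{equation}\label{eq:3pt}
 \la T\,\Op_2(\tau_2,x_2)\,\psi(\tau_1,x_1)\,\Op'^\dagger(0)\ra=\Big(\frac{N'}{2\pi}\Big)^{d/2}\prod_{i=1,2}\tau_i^{-\Delta_i}e^{-N_ix_i^2/2\tau_i}\;
 W\Big(\frac1{\tau_1}-\frac1{\tau_2},\,\frac{x_1}{\tau_1}-\frac{x_2}{\tau_2}\Big).
\end{equation}
We treat one harmonic at a time and write, using scale invariance,
\begin{equation}
 W(t,x)=\Big(\frac{2|t|}m\Big)^{-a}|x|^\ell\,Y(\hat x)\,G(z),\qquad z=\frac{mx^2}{2|t|},\quad a=\frac{\ell-\lambda}2,\quad\beta=\ell+\frac d2 .
\end{equation}

For $t<0$ the field $\psi$ is last in time and obeys the free equation. The regular solution is $G=A\,{}_1F_1(a;\beta;-z)$. For $\ell=0$ this is the result of \cite{GS}. Since the operators (anti)commute at equal times and distinct points, the limit $t\to0$ identifies
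\begin{equation}
 c=A\,\Gamma(\beta)/\Gamma(\beta-a).
\end{equation}
So $A$ and $c$ determine each other, except when $\beta-a$ is a nonpositive integer, in which case $c=0$.

For $t>0$ the field $\psi$ is in the middle. By \eqref{eq:vertex}, the correlator is the integral of $V$ against the heat kernels of $\Op_2$ and $\Op'$. Completing the square in their product reproduces \eqref{eq:3pt}, with
\begin{equation}\label{eq:W}
 W(t,x)=\int d^dr\,d\omega_\nu(R)\;k_t(x-r,R)\,V(r,R),
\end{equation}
where $k_t$ is the kernel of $\Op_2$. The vertex is homogeneous and locally integrable, so $W$ is smooth and polynomially bounded in $x$. Moreover $W\to V(x,0)$ as $t\to0$ at $x\ne0$, which means $z^aG\to c$ as $z\to\infty$. The heat equation for $k_t$ and the relation $1/\mu=1/m+1/N_2$ give
\begin{equation}\label{eq:source}
 \Big(\partial_t+\frac{\nabla_x^2}{2m}\Big)W=\frac12\int d^dr\,d\omega_\nu\;V\,\cL k_t(x-r,R).
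\end{equation}

We now bound the right side at $t=1$. Let $\theta$ be a smooth function of $|r|-b\sqrt{R^2+1}$ that vanishes when this argument is negative and equals one when it exceeds one. It is supported inside the cone and has bounded derivatives. By \eqref{eq:weak}, which extends to test functions with Gaussian decay, we may replace $k_1$ by $(1-\theta)k_1$ in \eqref{eq:source}. What remains is supported in $|r|\le bR+2$. Put $X=x-r$. Since $b^2+1/N_2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
 |x|-2\le|X|+bR\le\sqrt{N_2X^2+R^2}.
\end{equation}
We spend a fraction $\kappa<1$ of the exponent in \eqref{eq:kernel} on this inequality and use the rest to make the integral converge. The source is then $O(e^{-\kappa x^2/2})$ for every $\kappa<1$. In terms of $G$,
\begin{equation}
 zG''+(\beta-z)G'-aG=\mathcal S(z),\qquad \mathcal S=O(e^{-\kappa z/m}).
\end{equation}
The homogeneous solutions are Tricomi's function $U(a,\beta,z)\sim z^{-a}$ and a solution $\tilde U\sim e^zz^{a-\beta}$. A particular solution is a constant times
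\begin{equation}
 \int_z^\infty dy\,\big[U(z)\tilde U(y)-\tilde U(z)U(y)\big]\,y^{\beta-1}e^{-y}\mathcal S(y),
\end{equation}
which is again $O(e^{-\kappa z/m})$ for every $\kappa<1$. Polynomial boundedness excludes $\tilde U$, and $z^aG\to c$ fixes the coefficient of $U$.

We have shown that \emph{with $\psi$ in the middle, for any spins and every $\kappa<1$,}
\begin{equation}\label{eq:middle}
 G(z)=c\,U(a,\beta,z)+O\big(e^{-\kappa z/m}\big),\qquad z\to\infty .
\end{equation}
This is the solution of Kummer's equation that had to be discarded in the other ordering. The remainder cannot vanish in general, because $G$ is smooth at $z=0$ and $U$ is not, unless $a=0,-1,-2,\dots$. For $c\neq0$, the middle ordering can thus obey the free equation only at the free dimensions $\Delta'=\Delta_1+\Delta_2+\ell+2k$. In section~\ref{sec:unitarity} we show that $\kappa$ cannot exceed one.

\subsection*{4-point functions}

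Return to general $\Op_1,\Op_2$ and take the state $\zeta(X')u$, with $\|\zeta\|=1$ and $u$ as in \eqref{eq:test}. Normalize $F$ so that $\|u\|=\|v\|$. The quantity $\|Ju\|^2$ is a smeared 4-point function, which we evaluate in two ways.

First we decompose $Ju$ into the families $\Op_n$ of mass $N'$. Only the vertex inside the cone enters. By \eqref{eq:vertex}, \eqref{eq:measure} and \eqref{eq:V}, the component in the $n$th family is
\begin{equation}
 \zeta(X')\,F(R')\,R'^{-\lambda_n}\,\frac{Z_{s_n}}{Z_\nu}\,\mu^{-(d+\lambda_n)/2}\;\overline{c_n}\,\la\chi_{s_n},v\ra ,
\end{equation}
where $c_n=c_{n,Y}$. Adding the squared norms, we find
\begin{equation}\label{eq:direct}
 \|Ju\|^2=\sum_np_n\,|\la\chi_{s_n},v\ra|^2,\qquad
 p_n=\Big(\frac2\mu\Big)^{s_n-\nu}\frac{\Gamma(s_n+1)}{\Gamma(\nu+1)}\,|c_n|^2\ \ge0 .
\end{equation}

For the second evaluation let $\Op_1=\psi$, and let $\epsilon=\pm1$ for a boson or a fermion. Then $Ju=\int d^dx\,\psi^\dagger(x)|u_x\ra$, where $|u_x\ra$ belongs to the family of $\Op_2$. The canonical relation gives
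\begin{equation}
 \|Ju\|^2=\|v\|^2+\epsilon\int d^dx\,d^dy\;\la u_x|\psi^\dagger(y)\,\psi(x)|u_y\ra .
\end{equation}
Between the two fields we insert the families $\Op_0$ of mass $N_0=N_2-m$. Let $V_0$ be the vertex for $\psi\times\Op_0\to\Op_2$, and measure $x,y$ from the center of mass of $\Op_0$. Apart from the factor $\zeta$, the component of $\psi(y)|u_x\ra$ in this family is
\begin{equation}
 \mathcal A_0(x,y,R_0)=u\Big(x-\frac{my}{N_2},\,R_y\Big)\,V_0(y,R_0),\qquad R_y^2=R_0^2+\frac{mN_0}{N_2}\,y^2 .
\end{equation}
The total center of mass is symmetric in $x$ and $y$, so $|\zeta|^2$ integrates to one. Comparing with \eqref{eq:direct}, for every admissible $v$,
\begin{equation}\label{eq:crossing}
 \sum_np_n\,|\la\chi_{s_n},v\ra|^2=\|v\|^2+\epsilon\sum_{\Op_0}\int d^dx\,d^dy\,d\omega_{\nu_0}(R_0)\;\overline{\mathcal A_0(x,y,R_0)}\,\mathcal A_0(y,x,R_0).
\end{equation}
The last sum converges absolutely, since $\sum_{\Op_0}\int|\mathcal A_0|^2$ is the expectation value of the number of $\psi$ particles, which is at most $N_2\|v\|^2$.

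At first sight \eqref{eq:crossing} contains the unknown functions $V_0$. However, the Cauchy--Schwarz inequality and $b_0^2\le1-1/N_0$ give
\begin{equation}
 \frac{m|y|}{N_2}+b_0R_0\le\Big(\frac1{N_0}-\frac1{N_2}+b_0^2\Big)^{1/2}R_y\le b_2R_y .
\end{equation}
On the support of $\mathcal A_0(x,y,R_0)$ we have $|x-my/N_2|>b_2R_y$, and hence $|x|>b_0R_0$. In the same way, the other factor forces $|y|>b_0R_0$. Both copies of $V_0$ are therefore evaluated inside their own cone, where they are given by \eqref{eq:V}.

It follows that \emph{\eqref{eq:crossing} is a closed crossing equation.} Its left side contains the coefficients of $\psi\times\Op_2\to\Op_n$, and its right side those of $\psi\times\Op_0\to\Op_2$. Each multiplies a known function of the masses and dimensions.

\subsection*{Sum rules}

If we shrink the support of $v$, the exchange term disappears. This works for any $\Op_1,\Op_2$ that are not both elementary. The wave function of $Ju$ is a sum of terms $u_I$, one for each subset $I$ of the particles with mass $N_1$. The diagonal terms in $\|Ju\|^2$ add up to $\|v\|^2$, so we only need to see when different $u_I$ overlap.

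Regard a configuration with $X'=0$ as a vector $\xi$ in the metric $\sum_jm_jx_j^2$, so that $|\xi|=R'$. Let $E_I$ be the subspace in which $I$ and its complement are each collapsed to a point. The distance from $\xi$ to $E_I$ is $R$. Hence the variable $\alpha$ in $u_I$ is the angle between $\xi$ and $E_I$.

The unit vectors of $E_I$ are $x_j=\mu^{-1/2}(1_{j\in I}-N_1/N')\,\hat n$. If $I\setminus I'$ has mass $k$, the scalar product of two unit vectors in $E_I$ and $E_{I'}$ is
\begin{equation}
 \mu^{-1}\big(N_1-k-N_1^2/N'\big)\,\hat n\cdot\hat n'=(1-k/\mu)\,\hat n\cdot\hat n' .
\end{equation}
For $I\neq I'$ we have $1\le k\le\min(N_1,N_2)$. If $N_1=N_2$ and $I'$ is not the complement of $I$, we also have $k\le N_1-1$. In these cases $|1-k/\mu|\le\gamma$, where
\begin{equation}
 \gamma=\begin{cases}\max\Big(1-\dfrac1\mu,\ \dfrac{\min(N_1,N_2)}{\max(N_1,N_2)}\Big),&N_1\ne N_2,\\[8pt] 1-\dfrac1\mu,&N_1=N_2 .\end{cases}
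\end{equation}
The two subspaces are thus at an angle of at least $\arccos\gamma$. By the triangle inequality, $u_I$ and $u_{I'}$ have disjoint supports if $v$ is supported below
\begin{equation}
 \alpha_*=\min\big(\alpha_0,\ \tfrac12\arccos\gamma\big).
\end{equation}
For equal masses and $\Op_1=\psi$, this gives $\cos2\alpha_*=1/N_2$ and $\cos2\alpha_0=-1/N_2$, so the interval does not close at large particle number.

There remains the complete swap of the two groups when $N_1=N_2$. For $\Op_1\ne\Op_2$ it gives zero, because the families are orthogonal. For $\Op_1=\Op_2$ it gives $\pm(-1)^\ell\|v\|^2$, with the sign of the statistics. In that case we keep only the allowed parity of $\ell$, and include a factor $\frac12$ in the definition of $p_n$.

We arrive at the statement that \emph{for each harmonic $Y$ and every $v\in L^2([0,\alpha_*],w\,d\alpha)$,}
\begin{equation}\label{eq:sumrule}
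 \sum_np_n\,\Big|\int_0^{\alpha_*}\chi_{s_n}\,v\,w\,d\alpha\Big|^2=\int_0^{\alpha_*}|v|^2\,w\,d\alpha .
\end{equation}
We derived this for smooth $v$, and it extends by continuity. The only input is $d$, the two masses and $\Delta_1+\Delta_2$.

\section{Bounds on coefficients and dimensions}

The sum rule says that the map $(Qv)_n=\sqrt{p_n}\,\la\chi_{s_n},v\ra$ is an isometry. In this section all integrals run over $[0,\alpha_*]$. Define
\begin{equation}
 q(s)=1/\|\chi_s\|^2,
\end{equation}
and let $\sigma_1<\sigma_2<\cdots$ be the positive zeros of $\chi_s(\alpha_*)$ as a function of $s$. The $\sigma_j^2$ are the eigenvalues of $L$ with a Dirichlet condition at $\alpha_*$.

We will use two facts about smooth $v$. If $v=v'=0$ at $\alpha_*$, integration by parts gives $(QLv)_n=s_n^2(Qv)_n$. If only $v(\alpha_*)=0$, we still have
\begin{equation}\label{eq:form}
 \sum_ns_n^2\,|(Qv)_n|^2=\la v,Lv\ra .
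\end{equation}
Indeed, such a $v$ is a limit, in the norm $\la v,Lv\ra^{1/2}$, of functions vanishing near $\alpha_*$.

\subsection*{Single operators}

Put $v=\chi_s$ in \eqref{eq:sumrule} and keep only the terms with $s_n=s$. This gives \emph{an upper bound on every OPE coefficient}:
\begin{equation}\label{eq:b1}
 \sum_{n:\,s_n=s}p_n\le q(s).
\end{equation}

Next put $v=\chi_{\sigma_1}$ in \eqref{eq:form}. The mean of $s_n^2$ with weights $|(Qv)_n|^2$ is $\sigma_1^2$. So the OPE contains, in the harmonic $Y$, a primary with nonzero coefficient and
\begin{equation}\label{eq:b2}
 \Delta_n\le\sigma_1+\tfrac d2+1 .
\end{equation}

For the higher gaps, take a nonzero combination $v$ of $\chi_{\sigma_j}$ and $\chi_{\sigma_{j+1}}$ with $v'(\alpha_*)=0$. The functions $(L-\sigma_j^2)v$ and $(L-\sigma_{j+1}^2)v$ are orthogonal, so
\begin{equation}\label{eq:b3}
 \sum_n(s_n^2-\sigma_j^2)(s_n^2-\sigma_{j+1}^2)\,|(Qv)_n|^2=0 .
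\end{equation}
The nonzero terms cannot all be positive. Hence \emph{every interval $\sigma_j\le|s|\le\sigma_{j+1}$ contains a primary with nonzero coefficient.}

\subsection*{Sums of coefficients}

Lower bounds on the coefficients follow by an argument of Chebyshev--Markov type \cite{Krein}. Put $t_j=\sigma_j^2$ and $\mathcal E(t)=\chi_{\sqrt t}(\alpha_*)$. Green's formula shows that $(t-t_j)\la\chi_{\sqrt t},\chi_{\sigma_j}\ra$ is a constant multiple of $\mathcal E(t)$. Therefore
\begin{equation}
 e_j(t)\equiv q(\sigma_j)\,\la\chi_{\sqrt t},\chi_{\sigma_j}\ra=\frac{\mathcal E(t)}{(t-t_j)\,\mathcal E'(t_j)},
\end{equation}
and \eqref{eq:sumrule} and \eqref{eq:form} give
\begin{equation}\label{eq:moments}
 \sum_np_n\,e_j(s_n^2)^2=q(\sigma_j),\qquad\sum_np_n\,(s_n^2-t_j)\,e_j(s_n^2)^2=0 .
\end{equation}
The function $\mathcal E$ is entire of order $\frac12$, with simple zeros at the $t_j$. It is thus proportional to the locally uniform limit of $\mathcal E_M=\prod_{j\le M}(1-t/t_j)$. Let $e_{j,M}$ be the corresponding Lagrange polynomials.

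Fix $K<M$. Let $h_M$ be the polynomial of degree at most $2M-2$ that equals $1$ at $t_1,\dots,t_K$, vanishes at $t_{K+1},\dots,t_M$, and has zero derivative at every node except $t_K$. The Markov--Stieltjes lemma \cite[\S3.411]{Szego} states that, for all real $t$,
\begin{equation}\label{eq:MS}
 h_M(t)\ge1_{t\le t_K},\qquad h_M(t)-e_{K,M}(t)^2\le1_{t<t_K}.
\end{equation}
Explicitly,
\begin{equation}
 h_M=\sum_{j\le K}\big[1+\eta_{j,M}(t-t_j)\big]\,e_{j,M}^2 .
\end{equation}
Here $\eta_{j,M}=-2e_{j,M}'(t_j)$ for $j<K$, and $\eta_{K,M}$ is fixed by $\sum_{j\le K}\eta_{j,M}/\mathcal E_M'(t_j)^2=0$, which removes the term of degree $2M-1$. All these quantities converge as $M\to\infty$, so \eqref{eq:MS} holds in the limit. We set $t=s_n^2$, multiply by $p_n$, and sum using \eqref{eq:moments}. The result is \emph{a two-sided bound}:
\begin{equation}\label{eq:b4}
 \sum_{j<K}q(\sigma_j)\ \le\sum_{|s_n|<\sigma_K}p_n\ \le\sum_{|s_n|\le\sigma_K}p_n\ \le\ \sum_{j\le K}q(\sigma_j).
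\end{equation}
The data $s_j=\sigma_j$, $p_j=q(\sigma_j)$ solve \eqref{eq:sumrule}, by completeness of the Dirichlet eigenfunctions. Hence \eqref{eq:b2} and \eqref{eq:b4} cannot be improved using the sum rule alone.

Another solution of \eqref{eq:sumrule} is the free one, in which the $\chi_s$ are built from Jacobi polynomials and are complete on $[0,\pi/2]$:
\begin{equation}
 s_k^{\rm free}=s_0+2k,\qquad p_k^{\rm free}=\frac{2(s_0+2k)\,\Gamma(s_0+k)\,\Gamma(\nu+1+k)}{k!\;\Gamma(\nu+1)^2\,\Gamma(\ell+\frac d2+k)} .
\end{equation}
Let $P(S)=\sum_{|s_n|\le S}p_n$, and define $P_{\rm free}$ in the same way. Both obey \eqref{eq:b4}. For $\sigma_K\le S<\sigma_{K+1}$ and $K\geq2$ this gives
\begin{equation}
 |P(S)-P_{\rm free}(S)|\le q(\sigma_K)+q(\sigma_{K+1})\le P_{\rm free}(\sigma_{K+2})-P_{\rm free}(\sigma_{K-1}).
\end{equation}
The spacing of the $\sigma_j$ tends to $\pi/\alpha_*$, by standard Sturm--Liouville asymptotics, and $p_k^{\rm free}\sim4k^{2\nu+1}/\Gamma(\nu+1)^2$. Therefore
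\begin{equation}\label{eq:weyl}
 P(S)=P_{\rm free}(S)+O(S^{2\nu+1}),\qquad P_{\rm free}(S)\sim\frac{S^{2\nu+2}}{2^{2\nu+1}\,\Gamma(\nu+1)\,\Gamma(\nu+2)} .
\end{equation}
The summed coefficients are thus \emph{determined with relative error $O(1/S)$}. The constant in the error depends only on $d,\ell,N_1,N_2$ and $\Delta_1+\Delta_2$.

\section{Fermions at unitarity}\label{sec:unitarity}

We now specialize to two-component fermions of unit mass in $d=3$. The dimer field $\phi$ is a scalar with $N=2$ and $\Delta=2$.

Consider $\psi_\uparrow\times\phi$ at $\ell=0$. Here $\nu=-\frac12$, $\alpha_*=\pi/6$, $\alpha_0=\pi/3$ and $\chi_s=\cos(s\alpha)/\cos\alpha$. It follows that
\begin{equation}
 \sigma_j=6j-3,\qquad q(s)=\Big[\frac\pi{12}+\frac{\sin(\pi s/3)}{4s}\Big]^{-1},
\end{equation}
and \eqref{eq:b2} requires a scalar with $\Delta\le5.5$.

The crossing equation does better. Its right side contains only $\Op_0=\psi_\downarrow$, with $V_0\propto1/|y|$, normalized by the fact that the dimer contains one spin-up particle. Exchanging the two spin-up particles sends $\alpha$ to $\alpha'$, with
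\begin{equation}
 \sin^2\alpha'=\tfrac14\sin^2\alpha+\tfrac34\cos^2\alpha+\tfrac{\sqrt3}2\sin\alpha\cos\alpha\cos\vartheta ,
\end{equation}
where $\vartheta$ is the angle between the Jacobi vectors. We put $g=v\cos\alpha$, take $g$ real, and average over $\vartheta$. Then \eqref{eq:crossing} becomes
\begin{equation}\label{eq:ex}
 \sum_np_n\Big(\int g\cos s_n\alpha\,d\alpha\Big)^2=\int g\,(1-\cT)g\,d\alpha,\qquad(\cT g)(\alpha)=\frac2{\sqrt3}\int_{|\pi/3-\alpha|}^{\pi/2-|\pi/6-\alpha|}g(\alpha')\,d\alpha' ,
\end{equation}
for $g$ supported in $[0,\pi/3)$. Replacing one factor of $g$ by $-g''$ inserts $s_n^2$ on the left. After an integration by parts, the lowest $s_n$ is seen to obey
\begin{equation}
 s_n^2\le\frac{\int_0^{\pi/3}\big[g'(\alpha)^2-\frac2{\sqrt3}\,g(\frac\pi3-\alpha)\,g'(\alpha)\big]d\alpha}{\int_0^{\pi/3}g\,(1-\cT)g\,d\alpha}.
\end{equation}
The right side is continuous in the $H^1$ norm of $g$, so we may take $g=\cos(3\alpha/2)$. This gives
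\begin{equation}
 s_n^2\le\frac{(\frac94+\sqrt3)\frac\pi6}{\frac\pi6-\frac{2(4-\pi)}{9\sqrt3}}<5.043,\qquad\Delta<4.746 .
\end{equation}
The exact value is $4.666$ \cite{WC3}.

The known three-body solution \cite{Efimov,WC3} provides further checks. Its hyperangular wave function is the antisymmetrization of $h/\sin2\alpha$, with $h=\sin s(\frac\pi2-\alpha)$. The allowed $s$ are the positive roots, other than $s=2$, of
\begin{equation}
 \mathcal D(s)=s\cos\frac{\pi s}2+\frac4{\sqrt3}\sin\frac{\pi s}6 .
\end{equation}
The vertex, multiplied by $\cos\alpha$, is proportional to
\begin{equation}\label{eq:kink}
 (1-\cT)h=\sin\frac{\pi s}2\,\Big[\cos s\alpha+\frac4{\sqrt3\,s}\,\sin s\Big(\alpha-\frac\pi3\Big)\,1_{\alpha>\pi/3}\Big].
\end{equation}
This agrees with \eqref{eq:V} up to $\alpha_0$ and no further, so the cone cannot be enlarged.

Because of the kink in \eqref{eq:kink}, $\cL V$ is a measure of one sign on the surface $|r|=bR$. On that surface the minimum of $N_2(x-r)^2+R^2$ is exactly $x^2$. The source in \eqref{eq:source} therefore decays more slowly than $e^{-\kappa x^2/2t}$ for any $\kappa>1$. The same holds for its averages over balls of fixed radius, so \eqref{eq:middle} fails for $\kappa>1$.

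Normalizing the wave function gives
\begin{equation}
 p_n=\frac{\sin^2(\pi s_n/2)}{\int_0^{\pi/2}h\,(1-\cT)h\,d\alpha}=-\frac{2s_n\sin(\pi s_n/2)}{\mathcal D'(s_n)} .
\end{equation}
For the lowest root, $s=2.1662$, this is $p=2.64$. The bound \eqref{eq:b1} is $p\le2.86$.

Finally, consider $\phi\times\phi$ at $\ell=0$, where neither operator has dimension $d/2$ and no exact solution is known. Here $\nu=0$, $s_0=\frac32$ and $\alpha_*=\pi/4$. We have $\chi_{3/2}(\pi/4)=1$, whereas
\begin{equation}
 \chi_{3.1}(\pi/4)={}_2F_1(-0.8,\,2.3;\,1;\,\tfrac12)=1-0.92-0.0759-0.0217\ldots-\cdots<0,
\end{equation}
since all later terms are negative. Hence $\sigma_1<3.1$, and the OPE must contain a four-body scalar with $\Delta<5.6$. Numerical solutions of the four-body problem put the lowest scalar at $\Delta\approx5.01$ \cite{vSG}.

\section{Conclusion}

In a theory with zero-range interactions, the number that normalizes the 3-point function of an elementary field controls more than the ordering considered in \cite{GS}. It fixes the middle ordering up to an exponentially small remainder, and it fixes the vertex exactly in a cone. The cone is just large enough for the canonical commutation relation to close on these numbers and the scaling dimensions.

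The resulting sum rules extend to products of composite primaries. They bound each coefficient and each gap, and they determine the summed coefficients at large dimension. For three and four particles the bounds are less precise than a direct solution, but they apply equally to any number of particles. We have not shown that the crossing equations determine the individual coefficients. Theories with long-range forces, such as anyons and the Calogero model, violate \eqref{eq:local} and need a separate treatment.

\end{document}
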